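\documentclass{amsart}
\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\U}{\mathbb U}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
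\newcommand{\sT}{\mathsf T}
\newcommand{\lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[McKay correspondence for quiver stacks]{Noncommutative McKay correspondence and mirror symmetry for quiver stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the derived McKay correspondence along two families of noncommutative deformations, at every value of the parameters. For each toric Calabi--Yau threefold that is a projective crepant resolution, and each $q$, we glue quantum affine spaces into a quiver stack. It is derived equivalent to a deformed dimer algebra, and its matrix factorizations form the wrapped Fukaya category of the mirror curve. For each Kleinian singularity, including types $D$ and $E$, we deform the minimal resolution to a quiver stack which is flat over the whole parameter space of the deformed preprojective algebra and is derived equivalent to that algebra.
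\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

A Gorenstein singularity can often be resolved both by a variety and by a quiver algebra. The derived McKay correspondence identifies the derived categories of the two. The algebra is easy to deform, since one only changes constants in its relations. The variety is harder to deform, because its charts must still glue when the parameters are no longer formal.

Lau, Nan and Tan \cite{LNT} introduced quiver stacks, which provide such a gluing. From Lagrangians in a three-punctured elliptic curve they built a noncommutative $K_{\bP^2}$, a mirror functor to it, and a universal bundle relating it to a quiver algebra. Their general theorems give injectivity of the mirror functor on certain morphism spaces, and a left inverse for a comparison map. They leave other toric Calabi--Yau manifolds and quiver varieties to later work. Kawamata \cite{Kaw1} asked whether the McKay correspondence extends along noncommutative deformations. He proved this for $A_n$ singularities, and for formal deformations \cite{Kaw2}.

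We prove two theorems. The terms in them are defined in Section \ref{sec:stacks}.

\begin{theorem}[Theorems \ref{thm:toric} and \ref{thm:HMS}]\label{thm:A}
Let $X$ be a projective crepant resolution of the Gorenstein toric threefold of a lattice polygon, and let $\Sigma$ be its mirror curve. For every $q\in\kk^\times$ there is a quiver algebra $\A_q$, with a central element $W$, whose affine charts
\begin{equation}\label{eq:qspace}
\kk\langle x,y,z\rangle/(xy-qyx,\ yz-qzy,\ zx-qxz)
\end{equation}
glue according to the fan of $X$ into a quiver stack $\cX_q$. The universal bundle gives an equivalence $\Tw(\cX_q)\simeq\Perf(\A_q)$, and there are equivalences
$$\cW(\Sigma)\simeq\MF(\A_q,W)\simeq\MF(\cX_q,W).$$
\end{theorem}

\begin{theorem}[Theorem \ref{thm:ADE}]\label{thm:B}
Let $\Pi$ be the deformed preprojective algebra of an extended Dynkin quiver over $S=\kk[\lambda_0,\dots,\lambda_n]$. Put $\hbar=\lambda\cdot\delta$, where $\delta$ is the minimal imaginary root. There is a quiver stack $\cY$, with finitely presented charts flat over $S$, which reduces modulo $\hbar$ to the simultaneous resolution of the Kleinian singularity. The universal bundle gives an equivalence
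$$\Tw(\cY)\simeq\Perf(\Pi).$$
The same holds after specializing $\lambda$ to any value.
\end{theorem}

\subsection{A brief description of the charts}
A chart of a quiver algebra is obtained by inverting maps between projective modules until a single vertex suffices. For the Kronecker quiver, inverting either arrow leaves a polynomial ring in one variable, and the two rings glue to $\bP^1$. In Theorem \ref{thm:A} we invert the arrows that are nonzero at a torus fixed point of $X$. In Theorem \ref{thm:B} the tautological bundles have higher rank, so we invert matrices of paths.

\subsection{Gluing along a tree and gluing along faces}
Two localizations of a noncommutative algebra need not commute, and then \v Cech descent is unavailable. In the toric case the deformation is a cocycle twist, and the difficulty does not arise. Types $D$ and $E$ admit no such description. There we index the charts by a tree built from the exceptional curves. Descent along a tree only requires the vanishing of morphisms between certain perfect complexes, and this vanishing survives every graded deformation. A separate computation of $\Tor_2$ shows that the charts are flat algebras, with no higher cohomology.

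For the mirror equivalence we cut the dimer algebra into the cyclic quivers of its faces. This defines the functor. It also gives a resolution of the diagonal, which proves essential surjectivity.

\subsection{Triality}
Theorem \ref{thm:A} gives a commutative triangle of equivalences
$$
\begin{tikzcd}[column sep=small]
& \cW(\Sigma)\arrow[dl]\arrow[dr,"\cF"] & \\
\MF(\cX_q,W)\arrow[rr,"{\RHom(\U,-)}"'] && \MF(\A_q,W).
\end{tikzcd}
$$
This is the Landau--Ginzburg form of the triality proposed in \cite{LNT}. The top vertex does not involve $q$. In contrast, $\Tw(\cX_q)$ determines $q$ up to inversion when $q$ is not a root of unity (Proposition \ref{prop:q}). So one curve has uncountably many mirrors whose derived categories are pairwise inequivalent.

\subsection{Related works}
For $q=1$, the McKay correspondence for dimers is due to Ishii and Ueda \cite{IU15,IU16}. Bocklandt \cite{Boc} embedded $\cW(\Sigma)$ in the matrix factorizations of the dimer algebra, and Cho, Hong and Lau \cite{CHL} obtained such a functor from Floer theory. Lee \cite{Lee} and Pascaleff--Sibilla \cite{PS} proved mirror symmetry for the commutative threefold. We use the theorems of Ishii--Ueda and Bocklandt's cohomology computation as inputs. Twisting graded algebras by a cocycle is a standard device \cite{Zha}, and noncommutative weighted projective planes appear as mirrors in \cite{AKO}. Bocklandt and van de Kreeke \cite{BK} treat a different, formal deformation, in which the punctures are filled. The use of cyclic quivers as local pieces comes from Dyckerhoff--Kapranov \cite{DK} and Gammage--Nadler \cite{GN}.

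Boyarchenko \cite{Boy} quantized Kleinian resolutions by $\Z$-algebras, without charts. Charts are constructed in \cite{Kaw1} for type $A$, and in \cite{HLT} for the commutative $A_n$ and $D_4$ resolutions. Our gluing maps in Theorem \ref{thm:B} are universal localizations. We do not claim that they are flat, so the theorem answers Kawamata's question for quiver stacks rather than for NC schemes in his sense. Our methods do not reach Sklyanin deformations or quiver varieties of higher dimension.

Section \ref{sec:stacks} contains the definitions and two descent lemmas. Section \ref{sec:ADE} proves Theorem \ref{thm:B}. Sections \ref{sec:toric} and \ref{sec:mirror} prove Theorem \ref{thm:A}.

\subsection*{Notations}
The field $\kk$ is $\mathbb C$ or the Novikov field over $\mathbb C$. An arrow $a$ lies in $e_{h(a)}\A e_{t(a)}$, and modules are right modules. Categories carry their dg enhancements, and their limits and colimits are homotopy limits and colimits. We write $\cW(\Sigma)$ for the split-closed derived $\Z/2$-graded wrapped Fukaya category.

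\section{Quiver stacks and descent}\label{sec:stacks}

\subsection{Review on localizations and factorizations}\label{sec:review}
Take a set of maps between finitely generated projective $\A$-modules. The quotient of $D(\A)$ by the localizing subcategory generated by their cones is $D(B)$ for a dg algebra $B$, the \emph{derived localization}. It commutes with derived change of the central base ring. We have $H^{>0}(B)=0$, and $H=H^0(B)$ is the universal localization. Moreover $\Tor_1^\A(H,H)=0$, and $B\simeq H$ if $\Tor_i^\A(H,H)=0$ for all $i\geq2$. See \cite{Sch,NR}.

Let $C$ be noetherian of finite global dimension and let $W\in C$ be central. Write $\MF^\infty(C,W)$ for the category of factorizations of $W$ by projective modules. By \cite[\S3.6, \S3.11]{Pos}, it is compactly generated by the finitely generated ones. Its homotopy category is also the quotient of the homotopy category of all factorizations by the totalizations of short exact sequences. In particular, exact functors such as restriction act termwise. We write $\MF(C,W)$ for the compact objects.

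\subsection{Atlases of quiver algebras}
\begin{defn}
Let $\A$ be a quiver algebra with a base vertex $0$. An \emph{atlas} is a diagram $t\mapsto B_t$ of universal localizations of $\A$, indexed by a finite poset, such that $e_vB_t\cong(e_0B_t)^{r_v}$ for every vertex $v$. Its \emph{quiver stack} $\cX$ is the diagram of charts $\cA_t=e_0B_te_0$. Its \emph{universal bundle} $\U$ consists of the bimodules $B_te_0$, which are free over $\cA_t$. We put
$$\Tw(\cX)=\lim_t\Perf(\cA_t),\qquad \MF(\cX,W)=\lim_t\MF(\cA_t,W).$$
\end{defn}

Suppose all $r_v=1$, and choose invertible elements $c(v)\in e_0B_te_v$ with $c(0)=e_0$. Then $a\mapsto c(h(a))\,a\,c(t(a))^{-1}$ makes $\cA_t$ an affine chart in the sense of \cite{LNT}, with gerbe terms $c(v)$.

Each $B_t$ is a matrix algebra over $\cA_t$, so we may compute the limits with $B_t$. The functor $-\lot_\A\U$ then becomes $N\mapsto(N\lot_\A B_t)_t$, and its right adjoint is $\RHom(\U,-)$. In a finite limit, an object with compact components is compact. Hence an equivalence $D(\A)\simeq\lim D(B_t)$ restricts to $\Perf(\A)\simeq\Tw(\cX)$, and likewise for factorizations.

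\subsection{Two descent lemmas}
\begin{lemma}\label{lem:cech}
Let $\A\to B_I$, for $\emptyset\neq I\subset\{1,\dots,m\}$, be a commutative cube of algebras. Assume:
\begin{enumerate}
\item[(i)] the complex $0\to\A\to\bigoplus_{|I|=1}B_I\to\bigoplus_{|I|=2}B_I\to\cdots$ is exact;
\item[(ii)] the multiplication maps $B_I\lot_\A B_J\to B_{I\cup J}$ are quasi-isomorphisms.
\end{enumerate}
Then $D(\A)\simeq\lim D(B_I)$. If all the algebras are noetherian of finite global dimension, and $W\in\A$ is central in each, the same holds for $\MF^\infty(-,W)$.
\end{lemma}

\begin{proof}
The right adjoint sends $(N_I)$ to $\lim_I N_I$. The unit is invertible by (i), applied termwise to a K-projective complex or a projective factorization. By (ii),
$$N_I\lot_\A B_{\{i\}}\simeq N_I\lot_{B_I}B_{I\cup\{i\}}\simeq N_{I\cup\{i\}}.$$
For factorizations, compute the left side by a finite resolution with $\A$-projective terms; it stays exact after tensoring, by (ii). Therefore $(\lim_I N_I)\lot_\A B_{\{i\}}\simeq\lim_I N_{I\cup\{i\}}\simeq N_{\{i\}}$, and the counit is invertible.
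\end{proof}

The next lemma is a form of Rickard's Mayer--Vietoris argument \cite{Ric2}.

\begin{lemma}\label{lem:MV}
Let $\cK_1,\cK_2$ be localizing subcategories of a compactly generated category $\cD$, each generated by compact objects. Suppose they are orthogonal in both directions. Then
$$\cD\simeq\cD/\cK_1\times_{\cD/\langle\cK_1,\cK_2\rangle}\cD/\cK_2.$$
If $\cN_i\subset\cK_i$ are also generated by compact objects of $\cD$, then the images of $\cK_1,\cK_2$ in $\cD/\langle\cN_1,\cN_2\rangle$ are orthogonal.
\end{lemma}

\begin{proof}
Let $\Gamma_i\to\mathrm{id}\to L_i$ be the localization triangles. Since $\cK_2\subset\cK_1^\perp$, the functor $L_2$ preserves $\cK_1^\perp$ and $\Gamma_1\simeq\Gamma_1L_2$. The same holds with the indices exchanged. So $L_1L_2\simeq L_2L_1$ is the localization $L_{12}$ at $\langle\cK_1,\cK_2\rangle$, and $N\simeq L_1N\times_{L_{12}N}L_2N$. This is full faithfulness.

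Given a gluing datum, put $N=N_1\times_{N_{12}}N_2$. The fiber of $N\to N_1$ is $\Gamma_1N_2\in\cK_1$. Hence $L_1N\simeq N_1$, and similarly $L_2N\simeq N_2$.

Finally, on $\cK_i$ the localization at $\langle\cN_1,\cN_2\rangle$ agrees with the localization at $\cN_i$. It therefore preserves $\cK_i$, which proves the last claim.
\end{proof}

\section{NC resolutions of Kleinian singularities}\label{sec:ADE}

\subsection{Review on deformed preprojective algebras}
Let $Q$ be an extended Dynkin quiver with vertices $0,\dots,n$, where $0$ is extending, and let $\overline Q$ be its double. Put
$$\Pi=S\overline Q\Big/\Big(\sum_{a\in Q}[a,a^*]-\sum_i\lambda_ie_i\Big),\qquad \overline\Pi=\Pi/\hbar\Pi .$$
Arrows have degree $1$ and the $\lambda_i$ have degree $2$. We use the following facts.

\smallskip
(P1) The algebra $\Pi$ is free over $S$ \cite{CBH}. It has the standard projective bimodule resolution of length two over $S$, with terms indexed by the relations, the arrows and the vertices.

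(P2) Let $Y$ be the moduli space of representations of $\overline\Pi$ of dimension $\delta$ generated at the vertex $0$. It is smooth over $\Spec S/\hbar$, and is the simultaneous resolution \cite{CS}. It is projective over the affine cone $\Spec e_0\overline\Pi e_0$, equivariantly for $\Gm$, with fibers of dimension at most one. The reduced fiber over the vertex is a tree $E=C_1\cup\dots\cup C_n$ of projective lines.

(P3) The tautological bundles $V_i$ on $Y$ are globally generated of rank $\delta_i$, with $V_0=\cO$ and $\det V_i\cdot C_j=\delta_{ij}$. The sum $V=\bigoplus V_i$ is tilting, and $\End V=\overline\Pi$.
\smallskip

At $\lambda=0$, the resolution in (P1) is the Koszul complex and (P3) is the McKay correspondence \cite{AV,KV}. Exactness of the resolution and the isomorphism $\overline\Pi\simeq\RHom(V,V)$ extend to the family by the graded Nakayama lemma. Generation follows from \cite[\S3.2]{VdB}, because $V$ contains $\cO$ and has ample determinant.

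\subsection{Construction of the quiver stack}
On each $C_i$ mark a finite set of $\Gm$-fixed points. We require that it has at least two elements and contains all nodes of $E$ on $C_i$. Let $\sT$ be the tree whose vertices are the curves and the marked points, with an edge $\epsilon=(i,p)$ whenever $p\in C_i$. Let $\sT_\epsilon$ be the component of $\sT\setminus\epsilon$ containing $p$.

\begin{lemma}\label{lem:sections}
For each edge $\epsilon=(i,p)$ there is a map $\sigma_\epsilon:\cO^{\delta_i}\to V_i$, given by homogeneous sections, whose determinant $s_\epsilon$ has the following property. Its zero locus $Z_\epsilon$ meets $E$ in the union of the points and curves belonging to $\sT_\epsilon$. If $\sT_\epsilon\cap\sT_{\epsilon'}=\emptyset$, then $Z_\epsilon\cap Z_{\epsilon'}=\emptyset$.
\end{lemma}

\begin{proof}
We have $V_i|_{C_i}\cong\cO^{\delta_i-1}\oplus\cO(1)$. This bundle has $\delta_i+1$ independent sections and is not generated by fewer. So all of them extend to $Y$. The sections on $C_i$ vanishing at $p$ form a graded line, spanned by a section which is nonzero at another fixed point $p'$. Complete it to a basis at $p'$ using homogeneous sections, and extend these homogeneously to $Y$. The determinant then vanishes on $C_i$ exactly at $p$.

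The bundle $\det V_i$ is trivial on the other curves. So on each branch of $E$ attached to $C_i$, the section $s_\epsilon$ is identically zero if the branch is attached at $p$, and nowhere zero otherwise. This describes $Z_\epsilon\cap E$. The last claim follows because every nonempty closed $\Gm$-invariant subset of $Y$ meets $E$.
\end{proof}

\begin{lemma}\label{lem:twoterm}
Let $L=\det V_i$. Under $\RHom(V,-)$, the cone of $s_\epsilon:V\to V\otimes L$ corresponds to the cone of a homogeneous map $\tau_\epsilon$ between finitely generated projective $\overline\Pi$-modules.
\end{lemma}

\begin{proof}
Coherent cohomology on $Y$ vanishes above degree one, and $L$ is globally generated. Hence $N=\RHom(V,V\otimes L)$ is a module. It is perfect, and $\RHom(N,\overline\Pi)=\RHom(V\otimes L,V)$ lies in degrees at most one. So $N$ has a graded resolution $P^{-1}\to P^0$. Lifting $s_\epsilon$ to $P^0$ gives $\tau_\epsilon:P^{-1}\oplus\overline\Pi\to P^0$.
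\end{proof}

\begin{construction}
Regard $\sigma_\epsilon$ as a map $(e_0\overline\Pi)^{\delta_i}\to e_i\overline\Pi$. Lift $\sigma_\epsilon$ and $\tau_\epsilon$ in any way to homogeneous maps of projective $\Pi$-modules. Let $K_\epsilon$ be the sum of the cones of the two lifts. For a vertex $t$ of $\sT$, put
$$\cS_t=\{\epsilon: t\notin\sT_\epsilon\},$$
and let $B_t$ be the derived localization of $\Pi$ at the $\sigma_\epsilon,\tau_\epsilon$ with $\epsilon\in\cS_t$. If $\epsilon=(i,p)$, then $\cS_{C_i}=\cS_p\sqcup\{\epsilon\}$. This gives a map $B_p\to B_{C_i}$, and so a diagram indexed by $\sT$.
\end{construction}

Every curve has at least two marked points. So for each $t$ and $i$, the set $\cS_t$ contains an edge at $C_i$. In particular $e_iB_t\cong(e_0B_t)^{\delta_i}$.

\subsection{Flatness of the charts}
\begin{prop}\label{prop:flat}
Each $B_t$ is concentrated in degree zero and is flat over $S$. The sets $U_t=Y\setminus\bigcup_{\epsilon\in\cS_t}Z_\epsilon$ form an affine cover of $Y$, and $B_t/\hbar B_t=\End(V|_{U_t})$.
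\end{prop}

\begin{proof}
The product of the $s_\epsilon$ over $\cS_t$ is a section of an ample line bundle, so $U_t$ is affine. The $U_t$ are invariant and cover $E$, so they cover $Y$.

\emph{Step 1: $\hbar=0$.} Since $V$ is a generator, the cones of the $\tau_\epsilon$ generate the category of complexes supported on $Y\setminus U_t$. The cones of the $\sigma_\epsilon$ lie in this category. Hence $B_t\lot_SS/\hbar\simeq\End(V|_{U_t})$, which is flat over $S/\hbar$.

\emph{Step 2: $\hbar\neq0$.} Let $k$ be a residue field of $S$ in which $\hbar\neq0$. Put $\Pi_k=\Pi\otimes_Sk$ and $H=H^0(B_t\lot_Sk)$. We claim that $B_t\lot_Sk\simeq H$. By Section \ref{sec:review} and (P1), it suffices to show $\Tor_2^{\Pi_k}(H,H)=0$.

By (P1), an element of this group is a family of tensors
$$\sum_{j=1}^{d_i}u_{ij}\otimes v_{ij}\in He_i\otimes_ke_iH\qquad(0\le i\le n)$$
such that, for each arrow $a$ of $\overline Q$,
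$$\sum_ju_{h(a)j}\,a\otimes v_{h(a)j}=\sum_ju_{t(a)j}\otimes a\,v_{t(a)j}.$$
Take each $d_i$ minimal. Let $F_i$ and $F_i'$ be the spans of the $u_{ij}$ and of the $v_{ij}$. Both have dimension $d_i$. The equations show that $\bigoplus F_i$ is a right $\Pi_k$-submodule of $H$, and that $\bigoplus F'_i$ is a left one.

For $i\neq0$, some $\sigma_\epsilon=(y_1,\dots,y_{\delta_i})$ with $y_l\in e_i\Pi_ke_0$ is invertible over $H$. Right multiplication by it embeds $F_i$ in $F_0^{\delta_i}$. Left multiplication embeds $(F'_0)^{\delta_i}$ in $F'_i$. Thus $d_i=\delta_id_0$. The trace of the defining relation on $\bigoplus F_i$ gives $0=\sum\lambda_id_i=d_0\hbar$. So all $d_i$ vanish, and the claim follows.

\emph{Step 3.} We now know that $B_t\lot_Sk(\mathfrak p)$ lies in degree zero for every prime $\mathfrak p$. We show by noetherian induction that $B_t\lot_SS/\mathfrak p$ has no negative cohomology. For $x\notin\mathfrak p$, the module $S/(\mathfrak p,x)$ is filtered by quotients by larger primes. So $B_t\lot_SS/(\mathfrak p,x)$ has no negative cohomology, and $x$ is injective on $H^j(B_t\lot_SS/\mathfrak p)$ for $j<0$. This group therefore embeds in $H^j(B_t\lot_Sk(\mathfrak p))=0$.

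It follows that $B_t\lot_SN$ lies in degree zero for every finitely generated $S$-module $N$. This proves the proposition.
\end{proof}

Thus the $B_t$ form an atlas of $\Pi$. Let $\cY$ be its quiver stack. Its charts are finitely presented and flat over $S$, and they reduce to $\cO(U_t)$ modulo $\hbar$.

\subsection{The derived equivalence}
\begin{theorem}\label{thm:ADE}
The universal bundle gives equivalences $D(\Pi)\simeq\lim_{t\in\sT}D(B_t)$ and $\Perf(\Pi)\simeq\Tw(\cY)$. The same holds after any base change $S\to S'$.
\end{theorem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:orth}
\RHom_\Pi(K_\epsilon,K_{\epsilon'})=0\quad\text{if }\sT_\epsilon\cap\sT_{\epsilon'}=\emptyset .
\end{equation}
This is a bounded complex of graded free $S$-modules whose internal grading is bounded below. Modulo $\hbar$ it computes morphisms between complexes on $Y$ with disjoint supports, by Lemma \ref{lem:sections}. So $\hbar$ acts bijectively on its cohomology. As $\hbar$ has positive degree, the cohomology is zero.

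For a subtree $\sT'$, put $\cS_{\sT'}=\bigcap_{t\in\sT'}\cS_t$ and $\cD_{\sT'}=D(\Pi)/\langle K_\epsilon:\epsilon\in\cS_{\sT'}\rangle$. We prove
$$\cD_{\sT'}\simeq\lim_{t\in\sT'}\cD_t$$
by induction on the size of $\sT'$. A single vertex needs no proof. Otherwise remove a leaf to obtain $\sT''$. If the leaf is a curve, neither side changes.

Suppose the leaf is a point $p$, joined to a curve $C$ by the edge $\epsilon$. By induction, the limit over $\sT'$ is $\cD_{\sT''}\times_{\cD_C}\cD_p$. With $\cS'=\cS_p\setminus\cS_{\sT'}$, we have
$$\cS_{\sT''}=\cS_{\sT'}\sqcup\{\epsilon\},\qquad\cS_p=\cS_{\sT'}\sqcup\cS',\qquad\cS_C=\cS_{\sT'}\sqcup\{\epsilon\}\sqcup\cS'.$$
For $\epsilon'\in\cS_C$, the subtree $\sT_{\epsilon'}$ avoids $C$. So it is either contained in $\sT_\epsilon$ or disjoint from it. Let $\cK_1$ and $\cK_2$ be generated by the $K_{\epsilon'}$ of the first and second kind. They are orthogonal by \eqref{eq:orth}.

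The edge $\epsilon$ is of the first kind. An edge $\epsilon'\in\cS'$ is of the second kind, because $\sT_{\epsilon'}$ meets $\sT''$. Since $\cS_{\sT'}\subset\cS_C$, the second part of Lemma \ref{lem:MV} shows that $K_\epsilon$ remains orthogonal in $\cD_{\sT'}$ to the $K_{\epsilon'}$ with $\epsilon'\in\cS'$. The first part then gives $\cD_{\sT'}\simeq\cD_{\sT''}\times_{\cD_C}\cD_p$. This completes the induction.

Since $\cS_\sT=\emptyset$, the case $\sT'=\sT$ is the theorem. Both \eqref{eq:orth} and the flatness of $B_t$ survive base change, so the same proof applies over $S'$.
\end{proof}

\section{NC toric Calabi--Yau threefolds}\label{sec:toric}

\subsection{Review on dimer models}
Now let $Q$ be a dimer quiver on the two-torus $\bT$. Its faces are bounded by oriented cycles $\partial f$, which we take to have length at least three. Each arrow $a$ borders one positive face $f_+(a)$ and one negative face $f_-(a)$. The faces and arrows are the nodes and edges of the dual bipartite graph. Given weights $\kappa_f\in\kk^\times$, put
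$$\Phi=\sum_{f>0}\kappa_f\,\partial f-\sum_{f<0}\kappa_f\,\partial f,\qquad
\A_\kappa=\kk Q/(\partial_a\Phi),\qquad
q=\prod_{f>0}\kappa_f\prod_{f<0}\kappa_f^{-1}.$$
The cycles $\kappa_f\partial f$ based at a given vertex all agree in $\A_\kappa$. Their sum over the vertices is a central element $W$.

Let $X$ be as in Theorem \ref{thm:A}. By \cite{IU15,IU16}, it is the moduli space of stable representations of dimension $(1,\dots,1)$ of a consistent dimer, for a generic stability parameter. Fix this dimer, and write $\A_1$ for the algebra with all weights equal to one. We use the following facts.

\smallskip
(D1) Fix a perfect matching $\pi$. Two paths with the same endpoints are equal in $\A_1$ exactly when they are homotopic in $\bT$ and contain equally many arrows of $\pi$ \cite{Bro,Dav}.

(D2) The complex of projective bimodules with generators $\omega_v$, $\rho_a$, $da$, $1_v$ in homological degrees $3,2,1,0$, and differential
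$$\omega_v\mapsto\sum_{h(a)=v}a\rho_a-\sum_{t(a)=v}\rho_aa,\qquad\rho_a\mapsto d(\partial_a\Phi),\qquad da\mapsto a1_{t(a)}-1_{h(a)}a,$$
resolves $\A_1$ \cite{Bro,Dav}. Here $d$ is extended by the Leibniz rule.

(D3) The sum $V$ of the tautological line bundles on $X$ is tilting, and $\End V=\A_1$ \cite{IU15}.

(D4) Let $\sigma$ be a torus fixed point with toric chart $U_\sigma$, and let $\cS_\sigma$ be the set of arrows that are nonzero at $\sigma$. These arrows are invertible on $U_\sigma$ and connect all vertices. In the dual graph, the remaining edges form some isolated edges and one theta graph, whose complement in $\bT$ is a disc. The theta graph consists of a positive and a negative trivalent node joined by three chains. After a spanning tree in $\cS_\sigma$ is set equal to $1$, the three arrows at a trivalent node are the coordinates of $U_\sigma$ \cite[\S4]{IU08}, \cite[\S4]{BCQ}.

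\begin{remark}\label{rem:gauge}
On the universal cover of $\bT$, all weights can be made equal to one by rescaling arrows, since $H^2(\mathbb R^2,\kk^\times)=0$. This rescaling preserves $W$. The complex in (D2) is a direct sum of pieces of its analogue on the cover. Hence (D2) holds for $\A_\kappa$, which therefore has finite global dimension.
\end{remark}

\subsection{Construction of the quiver stack}
Lift the vertices of $Q$ to the universal cover. An arrow then has a displacement $\bar m_a\in\Z^2$. Put $M=\Z^2\oplus\Z$ and $m_a=(\bar m_a,\pi(a))$, where $\pi(a)$ is $1$ if $a\in\pi$ and $0$ otherwise. Around each face the $m_a$ add up to $w=(0,0,1)$. Let $\cR_q$ be the algebra with basis $\chi^m$, $m\in M$, and product
$$\chi^m\chi^n=q^{m_1n_2}\chi^{m+n}.$$
We call the elements $\chi^mE_{uv}$ of $\Mat_{Q_0}(\cR_q)$ \emph{monomials}.

\begin{lemma}\label{lem:embed}
For a suitable ordering of the basis of $\Z^2$, there are $c_a\in\kk^\times$ such that $a\mapsto c_a\chi^{m_a}E_{h(a)t(a)}$ embeds $\A_\kappa$ in $\Mat_{Q_0}(\cR_q)$ and sends $W$ to $\chi^w$. The image is spanned by a set of monomials independent of $\kappa$. The algebra $\A_\kappa$ is noetherian.
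\end{lemma}

\begin{proof}
Treat $q$ as a variable for a moment. The product of the $\chi^{m_a}$ around $f$ is $q^{n_f}\chi^w$ for an integer $n_f$. The cochain $f\mapsto\pm n_f$ is the obstruction to lifting the isomorphism $\pi_1(\bT)\to\Z^2$ to the integral Heisenberg group. This class generates $H^2(\bT,\Z)$. After ordering the basis suitably, $\sum_{f>0}n_f-\sum_{f<0}n_f=-1$.

So the cochain with values $(\kappa_fq^{n_f})^{\pm1}$ is trivial in $H^2(\bT,\kk^\times)$. We can thus solve $\kappa_fq^{n_f}\prod_{a\in f}c_a=1$ for all $f$. Each $\kappa_f\partial f$ then maps to $\chi^w$, and cancelling $a$ gives the relation $\partial_a\Phi=0$.

Paths that are equal in $\A_1$ are related by a chain of substitutions from the relations, so they are proportional in $\A_\kappa$. By (D1), paths that are distinct in $\A_1$ map to multiples of distinct monomials. This proves injectivity and describes the image.

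By (D3), $\A_1$ is a finite module over the semigroup algebra $\cO(X)$. Hence $\A_\kappa$ is finite on both sides over the corresponding subalgebra of $\cR_q$. That subalgebra is a quotient of a quantum affine space, so it is noetherian.
\end{proof}

In particular $(\A_\kappa,W)$ depends only on $q$, and we also write it as $(\A_q,W)$.

For a nonempty set $I$ of fixed points, let $U_I=\bigcap_{\sigma\in I}U_\sigma$. Restriction to the open torus embeds $\End(V|_{U_I})$ in $\Mat_{Q_0}(\cR_1)$, with image spanned by monomials. Let $B_I\subset\Mat_{Q_0}(\cR_q)$ be the span of the same monomials. It is an algebra containing $\A_q$.

The corner $\cA_\sigma=e_0B_\sigma e_0$ is generated by $\chi^{m},\chi^{m'},\chi^{m''}$, where $m,m',m''$ is a basis of $M$ with sum $w$. Any two of these vectors project to a basis of $\Z^2$. So, in a suitable order, the generators present $\cA_\sigma$ as \eqref{eq:qspace}. Each $e_0B_Ie_0$ is obtained from such an algebra by inverting generators. It is therefore noetherian of finite global dimension.

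\begin{prop}\label{prop:chart}
The natural map $\A_q[\cS_\sigma^{-1}]\to B_\sigma$ is an isomorphism.
\end{prop}

\begin{proof}
A spanning tree in $\cS_\sigma$ supplies matrix units on both sides. So it suffices to treat the corner $B_0$ of the left side. It is generated by the arrows and the inverses of those in $\cS_\sigma$, with the tree arrows equal to $1$. Write $\sim$ for equality up to a nonzero scalar.

The disc in (D4) retracts onto a complex with one-skeleton $\cS_\sigma$ and one two-cell for each isolated edge $b$. The relation $\partial_b\Phi=0$ says that the boundary of this cell is a scalar. The complex is simply connected, so every arrow of $\cS_\sigma$ is a scalar in $B_0$. Each isolated edge then satisfies $b\sim W$.

Let $x,y,z$ be the arrows at the positive trivalent node, ordered so that $W\sim xyz$. Let $x=b_1,b_2,\dots,b_{2l+1}$ be the chain beginning with $x$. The relations for its interior edges give $b_{j-1}\sim b_{j+1}$. The same holds for the other two chains. The complement of the theta graph is connected and its trivalent nodes have opposite signs. So the boundary word at the negative node is a multiple of $zyx$.

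The relations for $b_1$ and $b_{2l+1}$ now give $yz\sim b_2\sim b_{2l}\sim zy$. If $l=0$, the relation for $b_1$ gives $yz\sim zy$ directly. The other chains are similar. Hence $B_0$ is spanned by the products $x^iy^jz^k$. By (D4), these map to a basis of $\cA_\sigma$.
\end{proof}

Thus the $B_I$ form an atlas of $\A_q$. Let $\cX_q$ be its quiver stack.

\subsection{The universal bundle}
\begin{theorem}\label{thm:toric}
The universal bundle gives equivalences $\Perf(\A_q)\simeq\Tw(\cX_q)$ and $\MF(\A_q,W)\simeq\MF(\cX_q,W)$.
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:cech}. As a complex of vector spaces, the complex in (i) is independent of $q$. For $q=1$ it is exact by (D3).

For (ii), first let $q=1$, and let $j:U_I\to X$ be the inclusion. Then $B_I=\RHom(V,j_*j^*V)$, so $B_I\lot_{\A_1}V\simeq j_*j^*V$ by (D3). Tensor with $V^\vee$ and take sections over $U_J$ to obtain (ii).

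For general $q$, condition (ii) is the exactness of the bar complex with terms $B_I\otimes\A_q^{\otimes r}\otimes B_J$, augmented by $B_{I\cup J}$. It has a basis of tensors of monomials. Multiply a tensor with exponents $m^{(0)},\dots,m^{(r+1)}$ by $\prod_{i<j}q^{m^{(i)}_1m^{(j)}_2}$. This is an isomorphism onto the complex for $q=1$, which is exact.
\end{proof}

\section{The mirror functor}\label{sec:mirror}

\subsection{Review on the Fukaya category of the mirror curve}
Orient every face of $Q$ by its boundary arrows. Glue the faces along the arrows to form an oriented surface, and remove the vertices. The result is the mirror curve $\Sigma$. Its genus and number of punctures are the numbers of interior and boundary lattice points of the polygon \cite{Boc}. Each arrow gives an arc $\gamma_a$. Each corner $ba$ of a face gives an odd \emph{elementary chord} $\gamma_b\to\gamma_a$.

Write $\A=\A_\kappa$. For an arrow $a$ of a face $f$, let $\bar a$ be $\kappa_f$ times the rest of $\partial f$. It is independent of $f$ in $\A$, and
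$$M_a=\big(e_{t(a)}\A\xrightarrow{\ a\ }e_{h(a)}\A\xrightarrow{\ \bar a\ }e_{t(a)}\A\big)$$
is a factorization of $W$. If $\kappa_f\partial f=rba$, the pair $(1,-r)$ is a closed odd morphism $\zeta:M_b\to M_a$.

Let $C_f$ be the path category of the oriented cycle whose vertices are the corners of $f$, with $W=\kappa_f\partial f$. Let $C_a$ be the path category of a two-cycle with arrows $a,\bar a$, with $W$ the cycle. There are $\kk[W]$-linear functors $C_a\to C_{f_\pm(a)}\to\A$, and the two composites agree. The objects $M_a$ and the maps $\zeta$ are already defined over $C_f$.

For $C=C_f$ or $C_a$, the category $\MF(C,W)$ is the stable category of the self-injective Nakayama algebra $C/W$. The $M_a$ and their shifts account for all simple modules, so they generate. We use two further facts.

\smallskip
(F1) The category $\cW(\Sigma)$ is the colimit of the diagram $\MF(C_a,W)\to\MF(C_f,W)$. The object $M_a$ corresponds to $\gamma_a$, and $\zeta$ corresponds to the elementary chord up to a nonzero scalar. The identities and the products of consecutive elementary chords around a puncture form a basis of $\bigoplus_{a,b}H^*\Hom(\gamma_b,\gamma_a)$. See \cite{DK}, \cite[\S3]{HKK} and the appendix of \cite{Boc}.

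(F2) The identities and the same products of the maps $\zeta$ form a basis of $\bigoplus_{a,b}H^*\Hom_{\A}(M_b,M_a)$.
\smallskip

The weights do not affect (F1). They can be scaled away in each $C_f$, and a functor out of $\MF(C_a,W)$ is just an object. For $\A_1$, (F2) is Bocklandt's computation \cite{Boc}; see also \cite[\S4.5]{BK}. Each morphism complex is a direct sum of morphism complexes on the universal cover. So (F2) holds for all weights by the rescaling of Remark \ref{rem:gauge}.

\subsection{A resolution of the diagonal by faces}
For a vertex $v$ let $C_v=\kk[W]$, mapping to $e_v\A e_v$. For a vertex, arrow or face $c$, put $E_c=\A\otimes_{C_c}\A$. The dual cell decomposition of $\bT$ has boundary operator
$$a\mapsto f_+(a)-f_-(a),\qquad v\mapsto\sum_{h(a)=v}a-\sum_{t(a)=v}a.$$
With these signs, the functors $C_v\to C_a\to C_f$ give a complex of bimodules
\begin{equation}\label{eq:faces}
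0\to\bigoplus_vE_v\to\bigoplus_aE_a\to\bigoplus_fE_f\to\A\to0 .
\end{equation}
The left and right actions of $W$ agree on every term.

\begin{prop}\label{prop:faces}
The algebra $\A$ is flat on both sides over each $C_c$, and \eqref{eq:faces} is exact.
\end{prop}

\begin{proof}
Each $C_c$ is a hereditary $\kk[W]$-order in a matrix algebra. A finitely generated $C_c$-module without $\kk[W]$-torsion embeds in a free module, so it is projective. By Lemma \ref{lem:embed}, $\A$ has no $\kk[W]$-torsion. Hence it is flat.

Induce the standard two-term bimodule resolution of the path category $C_c$ up to $\A$. By flatness it resolves $E_c$. These resolutions are functorial, so they form a double complex with two rows. Row $0$ has a generator for each object of each $C_c$. Row $1$ has generators $dW_v$ in the vertex column, $da$ and $d\bar a$ in the arrow column, and $d(a,f_\pm)$ in the face column.

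Row $0$ is a sum over $v$ of $\A e_v\otimes e_v\A$ tensored with the cellular chain complex of the closed polygon dual to $v$. So it surjects onto $\bigoplus_v\A e_v\otimes e_v\A$ with acyclic kernel. In row $1$, the generators $da$ and their images $d(a,f_+)-d(a,f_-)$ span an acyclic subcomplex. Together with the kernel in row $0$, they form an acyclic sub-double-complex.

The quotient has generators $dW_v$, $d\bar a$, the common class of $d(a,f_\pm)$, and $1_v$. Its differential sends $d\bar a$ to $d(\partial_a\Phi)$. It sends $dW_v$ to the class of
$$\sum_{h(a)=v}d(a\bar a)-\sum_{t(a)=v}d(\bar aa),$$
which is $\sum_{h(a)=v}a\,d\bar a-\sum_{t(a)=v}d\bar a\,a$. So the quotient is the complex (D2), which resolves $\A$ by Remark \ref{rem:gauge}.
\end{proof}

\subsection{The equivalence}
By (F1), the functors $C_f\to\A$ induce a functor $\cF:\cW(\Sigma)\to\MF(\A,W)$.

\begin{theorem}\label{thm:HMS}
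The functor $\cF$ is an equivalence. So is every $A_\infty$ functor that sends each $\gamma_a$ to $M_a$ and each elementary chord to a nonzero multiple of the corresponding $\zeta$.
\end{theorem}

\begin{proof}
By (F1) and (F2), such a functor sends a basis of the morphisms between arcs to a basis. The arcs generate, so it is fully faithful. It remains to show that the compact objects $M_a$ generate $\MF^\infty(\A,W)$. Their thick closure is then $\MF(\A,W)$.

Let $N$ be a projective factorization such that $\Hom(M_a,N)$ is acyclic for every $a$. By adjunction, the restrictions of $N$ to $C_f$ and $C_a$ are orthogonal to compact generators, so they are zero. The restriction to $C_v$ is zero because $\MF^\infty(\kk[W],W)=0$.

The functor $-\otimes_{C_c}\A$ is exact by Proposition \ref{prop:faces}. So each $N\otimes_\A E_c=N\otimes_{C_c}\A$ is zero in $\MF^\infty(\A,W)$. Tensoring \eqref{eq:faces} with $N$ gives a finite resolution of $N$ by sums of these factorizations. Hence $N\simeq0$.
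\end{proof}

Theorems \ref{thm:toric} and \ref{thm:HMS}, together with Proposition \ref{prop:chart}, prove Theorem \ref{thm:A}.

\subsection{Dependence on the parameter}
\begin{prop}\label{prop:q}
Suppose $q$ is not a root of unity. If $\Tw(\cX_q)$ is $\kk$-linearly equivalent to $\Tw(\cX'_{q'})$ for some $X'$ and $q'$, then $q'=q^{\pm1}$.
\end{prop}

\begin{proof}
We have $\A_q[W^{-1}]=\Mat_{Q_0}(\cR_q)$. So the center of $\A_q$ is $\kk[W]$, whereas at a root of unity the center has dimension three. By Theorem \ref{thm:toric}, $\A_q$ and $\A'_{q'}$ are derived equivalent. A derived equivalence identifies the centers and is linear over them \cite{Ric1}. Hence $q'$ is not a root of unity.

Invert all nonzero central elements. This gives a $\kk$-linear derived equivalence between the quantum tori $R=F[x^{\pm1}][y^{\pm1};\alpha]$ for the two parameters, where $F=\kk(W)$ and $\alpha(x)=q^{-1}x$. By \cite{FH}, $K_0(R)=\Z$, and the kernel of
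$$K_1(F[x^{\pm1}])=F^\times\times x^\Z\longrightarrow K_1(R)$$
is the image of $1-\alpha$, namely $q^\Z$. So $q^\Z$ is the subgroup of $\kk^\times=K_1(\kk)$ annihilating $K_0(R)$. This subgroup is a $\kk$-linear derived invariant, and the claim follows.
\end{proof}

\begin{example}[NC local projective plane]
The potential used in \cite{LNT} has three positive faces of weight $1$ and three negative faces of weight $e^{\hbar}$. So $q=e^{-3\hbar}$, which explains the relation $\tilde\hbar=-3\hbar$ found there. For representations generated at one vertex, the sets $\cS_\sigma$ are $\{a_1,a_3\}$, $\{b_1,b_3\}$ and $\{c_1,c_3\}$ in their notation. Thus $\cX_q$ is their noncommutative $K_{\bP^2}$. For every $\hbar$ it is derived equivalent to their quiver algebra, and its matrix factorizations form the wrapped Fukaya category of the three-punctured elliptic curve.
\end{example}

\begin{thebibliography}{HKK}

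\bibitem[AKO]{AKO} D. Auroux, L. Katzarkov and D. Orlov, \emph{Mirror symmetry for weighted projective planes and their noncommutative deformations}, Ann. of Math. 167 (2008).

\bibitem[AV]{AV} M. Artin and J.-L. Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. 270 (1985).

\bibitem[BCQ]{BCQ} R. Bocklandt, A. Craw and A. Quintero V\'elez, \emph{Geometric Reid's recipe for dimer models}, Math. Ann. 361 (2015).

\bibitem[BK]{BK} R. Bocklandt and J. van de Kreeke, \emph{Deformed mirror symmetry for punctured surfaces}, arXiv:2305.12608.

\bibitem[Boc]{Boc} R. Bocklandt, \emph{Noncommutative mirror symmetry for punctured surfaces}, with an appendix by M. Abouzaid, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Boy]{Boy} M. Boyarchenko, \emph{Quantization of minimal resolutions of Kleinian singularities}, Adv. Math. 211 (2007).

\bibitem[Bro]{Bro} N. Broomhead, \emph{Dimer models and Calabi--Yau algebras}, Mem. Amer. Math. Soc. 215 (2012).

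\bibitem[CBH]{CBH} W. Crawley-Boevey and M. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem[CHL]{CHL} C.-H. Cho, H. Hong and S.-C. Lau, \emph{Noncommutative homological mirror functor}, Mem. Amer. Math. Soc. 271 (2021).

\bibitem[CS]{CS} H. Cassens and P. Slodowy, \emph{On Kleinian singularities and quivers}, in Singularities, Progr. Math. 162, 1998.

\bibitem[Dav]{Dav} B. Davison, \emph{Consistency conditions for brane tilings}, J. Algebra 338 (2011).

\bibitem[DK]{DK} T. Dyckerhoff and M. Kapranov, \emph{Triangulated surfaces in triangulated categories}, J. Eur. Math. Soc. 20 (2018).

\bibitem[FH]{FH} F. T. Farrell and W.-C. Hsiang, \emph{A formula for $K_1R_\alpha[T]$}, Proc. Sympos. Pure Math. 17, 1970.

\bibitem[GN]{GN} B. Gammage and D. Nadler, \emph{Mirror symmetry for honeycombs}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

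\bibitem[HLT]{HLT} J. Hu, S.-C. Lau and J. Tan, \emph{Mirror construction for Nakajima quiver varieties}, preprint, 2024.

\bibitem[IU08]{IU08} A. Ishii and K. Ueda, \emph{On moduli spaces of quiver representations associated with dimer models}, RIMS K\^oky\^uroku Bessatsu B9 (2008).

\bibitem[IU15]{IU15} A. Ishii and K. Ueda, \emph{Dimer models and the special McKay correspondence}, Geom. Topol. 19 (2015).

\bibitem[IU16]{IU16} A. Ishii and K. Ueda, \emph{Dimer models and crepant resolutions}, Hokkaido Math. J. 45 (2016).

\bibitem[Kaw1]{Kaw1} Y. Kawamata, \emph{Non-commutative deformations of derived McKay correspondence for $A_n$ singularities}, arXiv:2410.15340.

\bibitem[Kaw2]{Kaw2} Y. Kawamata, \emph{Non-commutative deformations of tilting bundles and the derived McKay correspondence}, arXiv:2505.07174.

\bibitem[KV]{KV} M. Kapranov and E. Vasserot, \emph{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. 316 (2000).

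\bibitem[Lee]{Lee} H. Lee, \emph{Homological mirror symmetry for open Riemann surfaces from pair-of-pants decompositions}, arXiv:1608.04473.

\bibitem[LNT]{LNT} S.-C. Lau, J. Nan and J. Tan, \emph{Mirror symmetry for quiver algebroid stacks}, arXiv:2206.03028.

\bibitem[NR]{NR} A. Neeman and A. Ranicki, \emph{Noncommutative localisation in algebraic $K$-theory I}, Geom. Topol. 8 (2004).

\bibitem[Pos]{Pos} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011).

\bibitem[PS]{PS} J. Pascaleff and N. Sibilla, \emph{Topological Fukaya category and mirror symmetry for punctured surfaces}, Compos. Math. 155 (2019).

\bibitem[Ric1]{Ric1} J. Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. 39 (1989).

\bibitem[Ric2]{Ric2} J. Rickard, \emph{Idempotent modules in the stable category}, J. London Math. Soc. 56 (1997).

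\bibitem[Sch]{Sch} A. Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. 92, 1985.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).

\bibitem[Zha]{Zha} J. J. Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. 72 (1996).

\end{thebibliography}

\end{document}
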